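# Seifert's algorithm and the crossing number of knotted surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on the tri-plane crossing number c of surfaces in S⁴. First, an orientable surface-knot whose Alexander module has dimension d > 0 over some field satisfies c ≥ 2d + 2. Hence the spun (2,q) torus knot has crossing number exactly 2q. Second, only finitely many surface-knots have a given Euler characteristic and crossing number. Third, every 2-knot with at most five crossings is smoothly unknotted.

## 1. Introduction

A *surface-knot* is a smooth closed connected surface in S⁴. It is a *2-knot* if it is a sphere. Meier and Zupan [MZ] showed that every surface-knot S has a tri-plane diagram, and suggested cataloguing surfaces by crossings. The *crossing number* c(S) is the least total number of crossings in a tri-plane diagram of S.

The best previous results are these.

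* An orientable surface has c = 0 if and only if it is unknotted [MZ, Proposition 4.4].
* Allred et al. [A+] computed c for the unknotted nonorientable surfaces. They also gave upper bounds for knotted surfaces, including c(Spin K) ≤ 2c(K) for the spin of a 2-bridge knot K [A+, Lemma 5.1].
* Gong, Lewis-Monkman and Osnes [GLO] proved that a 2-knot with c ≤ 5 is ribbon. They deduced that the 2-twist spun trefoil has c = 6.

To my knowledge, the last example is the only nontrivial surface-knot whose crossing number was known. The ribbon obstruction cannot give a bound above six. It also says nothing about spun knots, which are ribbon. The difficulty, as [GLO] point out, is that a diagram with few crossings can have arbitrarily many strands, and no bound on bridge number in terms of crossing number was known.

We prove the following three theorems.

**Theorem A.** *Let S be an orientable surface-knot, X̃ the infinite cyclic cover of its complement, and k a field. If d = dim_k H₁(X̃; k) is positive, then*

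$$c(S)\ge 2d+2 .$$

**Corollary.** *If the Alexander polynomial Δ_K of a knot K is nontrivial, then c(Spin K) ≥ 2 deg Δ_K + 2. For every odd q ≥ 3,*

$$c(\operatorname{Spin} T_{2,q})=2q .$$

*The same equality holds after connected sum with an unknotted orientable surface of any genus.*

Here deg means breadth. To deduce the corollary, note that these surfaces have the same group as the classical knot, so d = deg Δ_K over ℚ. For the (2,q) torus knot this is q − 1. The matching upper bound is [A+, Lemma 5.1], together with the subadditivity of c under connected sum [A+, §2].

**Theorem B.** *For all integers n and χ, there are only finitely many isotopy classes of surface-knots, orientable or not, with Euler characteristic χ and c ≤ n. In particular, the bridge number of a 2-knot is bounded by a function of its crossing number.*

The Euler characteristic must be fixed, since unknotted orientable surfaces of every genus have c = 0.

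**Theorem C.** *A 2-knot with c ≤ 5 is smoothly unknotted. Thus the least crossing number of a nontrivial 2-knot is six.*

**Method.** Joseph, Meier, Miller and Zupan [JMMZ2] construct a Seifert solid by running Seifert's algorithm on each of the three tangles, and then using the unlink condition to cap off in each sector. We turn their construction into a lower bound.

The first Betti number of their solid is not controlled by the number of crossings. We therefore keep only the smoothed diagram and an algebraic counterpart of the capping step (Lemma 3.3). These produce two orthogonal subspaces of a space whose dimension is the number of crossings. For Theorem B we cap off the crossingless circles throughout a movie of the surface.

The shells of Section 3 are analogous to those of Carter and Saito [CS]. The sum in Lemma 3.3 resembles Nosaka's diagrammatic cup products [N]. The proof of Theorem C begins, as [GLO] does, by studying small unlink diagrams.

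## 2. Conventions

A *tri-plane diagram* D = (D₁, D₂, D₃) consists of three diagrams of trivial tangles. They are drawn in three copies of a half-plane, the *pages*, and have the same endpoints, the *bridge points*, on the common *axis*. Each Uᵢ = Dᵢ ∪ D̄ᵢ₊₁ must be an unlink diagram, where the bar denotes reflection in the axis.

The pages cut S³ into three balls. View S⁴ as the suspension of S³, and call the extra coordinate *height*. The surface S is obtained by capping each Uᵢ with trivial discs over the corresponding ball. The graph formed by the three tangles is connected, because S is.

We use four standard facts.

* **(F1)** Trivial discs in B⁴ bounded by a given unlink are unique up to isotopy rel boundary. See [MZ].
* **(F2)** The group of S is presented by the Wirtinger generators and relations of the Dᵢ, with the three meridians at each bridge point identified [JMMZ1].
* **(F3)** Movies of Reidemeister moves and deaths that erase U₁, U₂, U₃ give a generic projection of S to S³. Moves of type I give its branch points, and moves of type III give its triple points [JMMZ1].
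* **(F4)** A 1-handle attached to a surface is determined, up to at most two choices, by the homotopy class of its core. The ends of the core may slide on the surface. See [B].

If one foot of a 1-handle lies on a sphere bounding a 3-ball that is otherwise disjoint from the surface and the handle, then the sphere and the handle cancel.

## 3. The lower bound

Let D be a diagram with n crossings of an oriented surface-knot S. Orient the tangles so that each bridge point is initial in all three or terminal in all three.

An *edge* is a component of some Dᵢ minus its crossing points. View each crossing x with both strands pointing up. Call its lower left and lower right edges a, b, and its upper left and upper right edges a′, b′.

Number the regions of each page so that the unbounded region has number 0 and the number increases by one from the left of an edge to its right. The three numberings agree along the axis. Let j(e) be the number on the left of the edge e. The *index* of x is j(a).

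We will use the following telescoping principle.

**(T)** Let g be a function from edges to an abelian group that agrees on the three edges at each bridge point. Then

$$\sum_{x\in D_i}\big(g(a')+g(b')-g(a)-g(b)\big)$$

is independent of i, since only terms at the bridge points survive. For a closed diagram the corresponding sum is zero.

### 3.1 Shells

Perform Seifert's smoothing at every crossing, joining a to a′ and b to b′. The boundary of each of the three balls now contains disjoint circles. Cap them with disjoint discs in that ball. The result is a closed embedded surface in S³. Call its components *shells*, and let σ be their number.

Each shell meets the pages in a connected graph, on which j is constant. It separates S³ into a left side and a right side.

A crossing x gives a short arc from the right side of the shell L(x) containing a to the left side of the shell R(x) containing b. These shells are distinct, since j(b) = j(a) + 1. Let G be the graph whose vertices are the shells and whose edges are these arcs. It is connected.

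**Lemma 3.1.** *If x and x′ are consecutive edges of a simple cycle in G, their common vertex is either L(x) = L(x′) or R(x) = R(x′).*

*Proof.* The other shells and the open arcs of the cycle form a connected set disjoint from this shell. So the two arcs meet it from the same side. ∎

### 3.2 The Alexander module

A *flow* is a function u from edges to a k-vector space that agrees on the three edges at each bridge point and satisfies u_a + u_b = u_{a′} + u_{b′} at each crossing. Put

$$\varphi_x(u)=u_{a'}-u_a=u_b-u_{b'},\qquad \psi_x(u)=u_{b'}-u_a=u_b-u_{a'} .$$

All φ_x(u) vanish exactly when u is constant on each shell. All ψ_x(u) vanish exactly when u is constant along each strand, and hence constant.

Let Λ = k[t, t⁻¹]. Let M be the Λ-module generated by symbols u_e, subject to the flow conditions and one more relation at each crossing: the value on the right over-edge is t times the value on the left over-edge. From now on u denotes this M-valued flow, and we write φ_x and ψ_x for φ_x(u) and ψ_x(u).

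Let y_x be the value on the left over-edge, ε_x the sign of x, and θ_x = ε_x φ_x. Then

$$(u_a,u_b,u_{a'},u_{b'})=\begin{cases}(y,\ ty+\theta,\ y+\theta,\ ty)&\text{if }\varepsilon=+1,\\ (y+\theta,\ ty,\ y,\ ty+\theta)&\text{if }\varepsilon=-1.\end{cases}\tag{1}$$

In both cases ψ_x = (t − 1)y_x.

Substitute ξ_e = t^{−j(e)}u_e. The relations then say that the two over-edges have the same value ξ_over, and that

$$\xi_{\text{left under}}=t\,\xi_{\text{right under}}+(1-t)\,\xi_{\text{over}}.$$

These are the Fox derivatives of the relations in (F2). So there is an exact sequence

$$0\to A\to M\to\Lambda\to0,\qquad \xi_e\mapsto 1,$$

where A = H₁(X̃; k). Each φ_x lies in A.

Since H₁(S⁴ − S; k) = k, the Wang sequence shows that t − 1 maps A onto itself. Hence A is finite-dimensional and t − 1 is invertible on it.

**Lemma 3.2.** *The elements φ_x span A as a vector space over k.*

*Proof.* Choose an edge on each shell s, and let z_s be its value. Any other value on s is z_s plus a k-linear combination of the φ_x. Adding a constant on one shell preserves the flow conditions. So M is generated by the z_s and the φ_x, subject to some k-linear relations among the φ_x and one relation

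$$z_{R(x)}-t\,z_{L(x)}=\ell_x$$

for each crossing. Here ℓ_x is a combination of the φ's with coefficients in k + kt.

Choose a spanning tree of G, with root s₀. Replace the relation of each edge outside the tree by the alternating sum of the relations around its fundamental cycle. By Lemma 3.1 all the z's cancel in this sum. Use the tree relations to eliminate every z_s except z_{s₀}.

We obtain M = Λz_{s₀} ⊕ A′, where A′ has generators φ_x and relations with coefficients in k + kt. Since A′ ⊂ A and z_{s₀} maps to a unit of Λ, we have A′ = A.

Thus the vector space A has generators tⁱφ_x, and each defining relation involves only two consecutive values of i. Let w: A → k be a linear functional that kills every φ_x. Define

$$w_+(t^i\varphi_x)=w(t^i\varphi_x)\ \ (i\ge0),\qquad w_+(t^i\varphi_x)=0\ \ (i\le 0).$$

This respects every relation, so w₊ is a functional on A.

Since A is finite-dimensional, t and t⁻¹ act as polynomials in each other. So the tⁱφ_x with i ≤ 0 span A, which gives w₊ = 0. Those with i ≥ 0 also span A, which gives w = 0. ∎

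The next lemma is where the unlink condition enters.

**Lemma 3.3.** *The element Zᵢ = Σ_{x∈Dᵢ} y_x ⊗ φ_x of M ⊗_k M is independent of i.*

*Proof.* Orient U = Dᵢ ∪ D̄ᵢ₊₁ by reversing the reflected tangle. Define a module M_U from U by the same crossing relations. The group of an unlink is free, so M_U is a free Λ-module.

Because U is planar, its flow has a potential. That is, there is a function ρ from regions to M_U with u_e = ρ(right of e) − ρ(left of e). Apply (T) to g(e) = ρ(left of e) ⊗ u_e. By the flow condition and (1), the term at x is

$$u_{a'}\otimes u_{b'}-u_a\otimes u_b=\varphi_x\otimes ty_x-y_x\otimes\varphi_x .$$

Put Z = Σ_{x∈U} y_x ⊗ φ_x, and let Zᵀ be Z with its tensor factors exchanged. We have shown that Z = (1 ⊗ t)Zᵀ. Exchanging factors gives Zᵀ = (t ⊗ 1)Z. Therefore

$$(t\otimes t-1)Z=0.$$

But M_U ⊗_k M_U is free over the domain Λ ⊗_k Λ. So Z = 0.

Reflection followed by reversal preserves left, right, over and under. It exchanges a with a′ and b with b′. So the natural map M_U → M sends Z to Zᵢ − Zᵢ₊₁. ∎

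### 3.3 Counting dimensions

Extending k does not change d. We may therefore choose nonzero λ₁, λ₂, λ₃ ∈ k with sum zero. Put λ_x = λᵢ for x ∈ Dᵢ.

The next inequality is an analogue of the formula n = 2g + s − 1 for a classical Seifert surface of genus g built from s Seifert circles.

**Proposition 3.4.** *n ≥ 2d + σ − 1.*

*Proof.* Give kⁿ the nondegenerate form ⟨v, v′⟩ = Σ λ_x v_x v′_x. Let 𝓕 be the space of k-valued flows w∘u + h, where w: M → k is k-linear and h is constant on each shell. The φ_x and ψ_x define linear maps φ, ψ: 𝓕 → kⁿ.

The kernel of φ has dimension σ. By Lemma 3.2 its image has dimension d. So dim 𝓕 = d + σ. The kernel of ψ consists of the constants, so ψ(𝓕) has dimension d + σ − 1.

It remains to show that ψ(𝓕) and φ(𝓕) are orthogonal. By Lemma 3.3,

$$\sum_x\lambda_x\,\psi_x\otimes\varphi_x=\big((t-1)\otimes1\big)\sum_i\lambda_iZ_i=0 .$$

Thus ψ(w∘u) is orthogonal to φ(𝓕).

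For h constant on shells, apply (T) to g(e) = h_e u_e. The term at x is −ψ_x(h)φ_x. Hence Σ λ_x ψ_x(h)φ_x = 0, and ψ(h) is also orthogonal to φ(𝓕).

It follows that d + (d + σ − 1) ≤ n. ∎

**Proof of Theorem A.** Since d > 0, Lemma 3.2 shows that there is a crossing. So σ ≥ 2. If σ ≥ 3, Proposition 3.4 finishes the proof.

Suppose σ = 2. Then all crossings have the same left shell L and the same right shell R. These cut S³ into a left, a middle and a right region. Each region meets the union of the pages in a connected set. Indeed, each piece of a ball cut along disjoint discs meets the boundary sphere in a connected set.

Call the components of the union of the pages minus D *faces*. The left and right regions each give one face. The crossing arcs cut the middle region's part of the pages into *middle faces*. These are the vertices of a connected graph H with one edge for each crossing. Direct the edge of x from the middle face F beside its left over-edge to the middle face F′ beside its right over-edge.

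Flows correspond exactly to potentials ρ on faces that vanish on the left face. Let z be the potential of the right face, and put f(v) = z − tv. The relation at x becomes

$$\rho(F')=f(\rho(F)),\qquad\text{and}\qquad\theta_x=\rho(F')-\rho(F).$$

Let v be the potential of one fixed middle face, and put θ = f(v) − v. Then fⁱ⁺¹(v) − fⁱ(v) = (−t)ⁱθ. Let m ≥ 0 be the greatest common divisor of the signed lengths of the cycles in H. Eliminating the other potentials gives

$$M=\langle z,v\mid f^m(v)=v\rangle=\Lambda v\ \oplus\ \Big(\Lambda\Big/\sum_{i=0}^{m-1}(-t)^i\Big)\theta .$$

Since M has rank one, m > 0 and d = m − 1. Since d > 0 and t − 1 is invertible on A, we have m ≥ 3.

The vector vᵢ = (−t)ⁱθ depends only on i mod m. The vectors v₁, …, v_{m−1} form a basis of A, and v₀ is minus their sum. The m tensors vᵢ ⊗ vᵢ are therefore linearly independent, because only v₀ ⊗ v₀ has a v₁ ⊗ v₂ term.

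Label the vertices of H by ℤ/m, starting with 0 at the fixed face and increasing by one along each edge. A crossing whose edge starts at label i has θ_x = vᵢ. Every label occurs in this way, because H has a cycle of nonzero signed length.

Finally, apply (T) to the function equal to u_e ⊗ u_e on L and to zero on R. By (1), the term at x is

$$y_x\otimes\varphi_x+\varphi_x\otimes y_x+\varepsilon_x\,\theta_x\otimes\theta_x.$$

Together with Lemma 3.3 this gives

$$\sum_x\lambda_x\varepsilon_x\,\theta_x\otimes\theta_x=0 .$$

By independence, no label occurs for exactly one crossing. Hence n ≥ 2m = 2d + 2. ∎

## 4. Finiteness

A *planar movie with m crossings* is a family of link diagrams, indexed by [0,1], with these properties:

* it is constant near its m crossings;
* elsewhere it changes only by planar isotopies, births, deaths and saddles;
* its first and last frames are unlink diagrams.

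Realize each frame as a link in ℝ³ at height zero, except for small dips at the undercrossings. Capping both ends with trivial discs gives a closed surface. A *circle* of a frame is a component without crossings. An *edge* is an arc running between crossings.

**Lemma 4.1.** *A surface with an n-crossing tri-plane diagram has a planar movie with at most 2n crossings.*

*Proof.* Draw U₁ and U₂ side by side, so that D̄₂ and D₂ are mirror images in a line between them. Cancel these two tangles against each other, starting at that line. Each local maximum of D₂ gives a saddle, each local minimum a death, and each crossing a Reidemeister II move. The resulting cobordism from U₁ ⊔ U₂ to D₁ ∪ D̄₃ is the part of S near the three pages. By (F1), capping it gives S.

Replace each Reidemeister II move by two saddles, one on each strand, that split off the bigon as a two-crossing diagram of the two-component unlink. Capping these two components at once would reproduce the move. Instead, shrink them, carry them along, and cap them at the end. Postpone the deaths in the same way. This is an isotopy of the surface.

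The new movie is planar. It contains each crossing of D₂ twice and every other crossing of D once. ∎

A *bowl* for a circle γ is a disc bounded by γ that hangs under the planar disc bounded by γ, below everything γ encloses. Suppose γ is disjoint from a diagram and is joined to an edge by a planar band. A *detour* is the isotopy that sweeps this edge across the band and the bowl, or the inverse of that isotopy.

A 1-handle is *visible* if its core has its ends at height zero and its interior at positive height. Such a core is determined up to homotopy by its ends.

**Lemma 4.2.** *Let S be a surface-knot with a planar movie having m ≥ 1 crossings. Then S is obtained by attaching h visible 1-handles to a surface S′ with the following properties.*

1. *S′ has a movie between unlink diagrams whose frames have m crossings and no circles.*
2. *This movie consists of planar isotopies, detours and s planar saddles.*
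3. *s + 2h ≤ 4m − χ(S).*

*Proof.* Cap the circles of the first and last frames with disjoint bowls, as (F1) permits. Just before and just after each critical time, span all the circles by disjoint bowls and surger S along them. Each surgery is undone by a 1-handle. Sliding its core up to the rim of the bowl makes this handle visible.

The pieces swept out only by circles are discs, annuli and pairs of pants. With their bowls they become spheres. Systems of bowls are unique up to isotopy, and two bowls joined by a planar band can be pushed down to form a bowl. So these spheres bound disjoint thickened bowls. These 3-balls miss the rest of the surface and the interiors of the visible cores. Let S′ be the rest of the surgered surface.

Since S is connected, each of these spheres is joined to a different component by some handle. Slide all other feet on the sphere along its height-zero part, which is connected, and then across this handle. The handles remain visible. Now cancel the sphere against the chosen handle. Repeating this removes all the spheres. Slide the remaining feet onto edges.

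In S′, a saddle between an edge and a circle, together with the bowl of that circle, is isotopic to the trace of a detour. The other saddles join two distinct edges. This gives (1) and (2).

Each end of the new movie has at most 2m components. So χ(S) = χ(S′) − 2h ≤ 4m − s − 2h. ∎

The number of detours is not bounded. The next lemma deals with this.

**Lemma 4.3.** *Let E and E′ be diagrams without circles in the unit disc. The paths from E to E′ made of planar isotopies and detours over this disc lie in finitely many homotopy classes, rel endpoints, in the space of links in ℝ³.*

*Proof.* First suppose E is a connected diagram. Bend the unit disc into part of a round sphere Σ, so that the bowls lie inside Σ. A detour across a bowl for γ is homotopic to the move across either of the discs that γ bounds in Σ, pushed slightly inside. One of these two discs misses the connected diagram and the band. So every path under consideration is homotopic to an isotopy of the diagram in Σ.

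Such isotopies lie in finitely many homotopy classes. Indeed, Diff⁺(Σ) ≃ SO(3) by [Sm], and this has finite fundamental group. Moreover, the stabilizer of the diagram has finitely many components, because all its faces are discs.

In general, let K₁, …, K_r be the connected components of the diagram. They persist along the path, and there are finitely many ways to match them with the components of E′.

Call a total order *admissible* if Kᵢ is above Kⱼ whenever Kⱼ encloses Kᵢ. An admissible order defines a *separating path*: raise the components to well-separated heights in that order, translate each Kⱼ horizontally by (10j, 0), and lower them again.

The homotopy class of this path does not depend on the order. Any two admissible orders are related by exchanges of consecutive components, neither of which encloses the other. Such components lie in disjoint discs. The two separating paths differ by a loop in which these thickened discs are translated disjointly in a horizontal slab containing nothing else. Shrink each disc towards a point. The configuration space of two ordered points in a slab is simply connected, so the loop is null-homotopic.

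Now consider one detour. Add its band and circle to the moving component, and choose an order admissible for this enlarged diagram. This order is admissible both before and after the detour. Every component lying over the bowl is raised more than the moving component. So the detour can be performed at every stage of the separating path. The same is true of a planar isotopy.

Conjugating by separating paths therefore turns the whole path into one in which the Kⱼ move independently in disjoint boxes. Apply the connected case to each Kⱼ. ∎

**Proof of Theorem B.** Adding a kink if necessary, Lemma 4.1 gives a planar movie with 1 ≤ m ≤ 2n + 2 crossings. Apply Lemma 4.2. The numbers m, s and h are bounded in terms of n and χ.

Call the two ends, the s saddle times and the 2h times of the handle feet *special*. We may assume that these times are distinct. A special frame is a diagram with m crossings and no circles, possibly with one band or one marked point. There are finitely many such frames up to planar isotopy. After a time-preserving isotopy, each special frame belongs to a fixed finite list of models.

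Between consecutive special frames, Lemma 4.3 leaves finitely many homotopy classes of paths. A homotopy of paths gives an isotopy of their traces that fixes the special frames. The end caps are unique by (F1).

Each visible core may be taken to rise vertically from its two feet, within their special frames, and to close up at a very large height. The isotopies above then miss the cores. By (F4), each core gives at most two handles. So there are finitely many possibilities for S. ∎

## 5. Five crossings

### 5.1 Projections without triple points

The following lemma is close to Aiso's classification of simply knotted spheres with few double circles (see [Sh]). We give a direct proof that allows branch points.

**Lemma 5.1.** *Suppose a 2-knot has a generic projection to S³ with no triple points, α double arcs and β double circles. If α + 2β ≤ 5, it is unknotted.*

*Proof.* We use two observations.

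First, suppose two spheres with disjoint projections are joined by a 1-handle whose open core projects into the complement of both. The result is their connected sum, as one sees by raising one sphere above the other.

Second, a neighbourhood of a double arc in an oriented surface consists of two parallel sheets joined by a short 1-handle. *Smoothing* the arc means removing this handle.

The preimage of the double curves consists of N = α + 2β disjoint circles in the sphere. We induct on N. If N = 0, the projection is embedded and the sphere is unknotted. Otherwise there are at least two innermost discs.

Suppose an innermost disc is bounded by the preimage of a double arc. Smoothing that arc splits off an unknotted summand and reduces N.

Suppose both preimages of a double circle bound innermost discs. These discs project to an embedded sphere. The rest of the projection is connected, so it lies on one side. Pushing one disc across the ball on the other side removes the double circle.

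In the remaining case β = 2, and there are exactly two innermost discs Δ₁, Δ₂, belonging to different double circles C₁, C₂. All N circles are then parallel. Reading them in order gives a word that begins with 1 and ends with 2. It has two 1's, two 2's, and at most one letter A for a double arc.

If the word begins with 11, a circle just beyond the second 1 bounds a parallel copy of Δ₁ whose interior misses the projection. Surgery along this disc expresses the knot as a connected sum of two knots with smaller N. The same applies if the word ends with 22.

Up to symmetry, the remaining words are 1212, 121A2 and 12A12. We show that none occurs.

For 1212 and 121A2, the annulus between the two 1's projects to an embedded torus T. The disc Δ₁ and the annulus following the second 1 lie on the same side of T. That annulus next meets T at C₂, so Δ₂ lies on the other side. Thus parallel nonseparating curves on T bound discs on opposite sides. This is impossible in S³.

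For 12A12, smoothing the arc gives two embedded spheres P and P′ meeting in C₁ ∪ C₂. The core of the handle joins the disc of P bounded by C₂ to the disc of P′ bounded by C₁. Both discs of P′ lie in the same ball bounded by P, and so does the core. In that ball, the disc of P′ bounded by C₂ separates the two ends of the core. This is a contradiction. ∎

### 5.2 Small unlink diagrams

Let W be the following five-crossing unlink diagram. Take a figure-eight curve with one crossing z. Add a round circle about z that meets each lobe twice and lies, in height, between the two strands through z. This circle bounds a flat disc disjoint from the figure-eight. We allow either sign for z.

**Lemma 5.2.** *An unlink diagram on S² with at most five crossings can be erased by deaths and crossing-decreasing Reidemeister I and II moves, unless it consists of W and crossingless circles.*

*Proof.* A disconnected diagram has at least two connected components each of which has the rest of the diagram in a single face. One of these has at most two crossings. It is a circle, or has two monogons, or has four removable bigons. So a death or a decreasing move is available.

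It remains to consider a connected diagram with crossings that has no monogons and whose bigons all alternate. It has at most seven faces, so one of its signed Tait graphs has at most three vertices. The determinant of the link is the absolute value of the signed count of spanning trees. For an unlink it must be 0 or 1.

The graph has no vertex of degree one. Parallel edges have equal signs, as do the two edges at a vertex of degree two.

A loop must have another vertex on each side. In that case the graph consists of the loop and two double edges, and the determinant is 4. With two vertices and no loops, the determinant is at least 2.

With three vertices and no loops, the determinant is |m₁m₂ + m₂m₃ + m₃m₁|, where the mᵢ are the signed edge multiplicities. There are three cases.

* If one multiplicity is zero, the determinant is at least 4.
* If two multiplicities have absolute value 1, then up to sign the triple is (1, 1, r) with r ≠ 0, −1. The determinant is |1 + 2r| ≥ 3.
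* If the absolute values are (1, 2, 2), the determinant is 8, 4 or 0. It is 0 only for ±(1, −2, −2).

The last triple is the Tait graph of W. ∎

Orient W, and draw the strands at z pointing up, so that the lobes lie to the left and right. The circle forms a left clasp p, q and a right clasp p′, q′ with the lobes. Name the crossings so that the circle passes under at p and p′. Inspection gives:

**(∗)** The two crossings of a clasp have the same sign and index. The two clasps have opposite signs, and the right clasp has the larger index. The crossing z has the index of one clasp and the sign of the other.

Which clasp shares its index with z determines the orientation of the round circle.

### 5.3 Proof of Theorem C

Let D be a diagram of a 2-knot S with at most five crossings. Call Uᵢ *exceptional* if it consists of W and crossingless circles. Erase the other Uᵢ as in Lemma 5.2. In their sectors, each double curve joins a crossing either to a branch point or to another crossing of opposite sign and equal index.

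**Case 0: no Uᵢ is exceptional.** By (F3), the projection has no triple points. Each double arc contains a crossing of D. Each double circle contains at least two, since it changes sector at every crossing. So α + 2β ≤ 5, and Lemma 5.1 applies.

**Case 1: exactly one Uᵢ is exceptional.** It contains all five crossings. Cap its crossingless circles, cap the round circle with its flat disc, and untwist z. This gives a projection with one triple point. Its top/middle double curve runs to p and p′, and its middle/bottom double curve runs to q and q′. Its top/bottom double curve runs to z and to a branch point.

By (∗), no two of p, p′, q, q′ are joined in the other sectors. So at least three of them lead to branch points. Slide one such branch point along its double curve and through the third sheet, which lies above or below both of its own sheets. This is a Roseman move [R], and it removes the triple point. (This standard reduction is also used in [Sa].)

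Before the move, the double curves formed either a star with six ends, or a star with four ends and one loop. Afterwards there are either three arcs, or two arcs and at most one circle. Lemma 5.1 applies.

**Case 2: two of the Uᵢ are exceptional.** All five crossings then lie in one page, say D₁. The diagram U₂ bounds disjoint discs in the ball between the other two pages. Sweeping out this ball gives a planar movie for S. Apart from crossingless circles, it starts at W and ends at a diagram W′ of the same type. View the frames on S².

Remove from S the four discs capping W and W′, and the ten strips swept out by the strands near the crossings. The remaining surface Q has an embedded projection and no closed components. Also

$$\chi(Q)=2-(4-10)=8.$$

So Q has at least eight boundary circles, and it has exactly eight only if it is a union of discs.

Each boundary circle passes alternately along edges of W and edges of W′. Call an edge of W *shared* if W′ has an edge with the same two ends. These are exactly the edges of W that are alone on their boundary circle. Since W has ten edges, at least six are shared.

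After mirroring, assume that z is positive. Write x⁺ and x⁻ for the overpass and underpass at x. The components of W read

$$(p^+\,z^+\,p'^+\,q'^-\,z^-\,q^-)\qquad\text{and}\qquad(p^-\,q'^+\,p'^-\,q^+),$$

with the second word possibly reversed. Signs and indices are constant during the movie. By (∗), W′ has the same words, except that p and q, or p′ and q′, or both pairs, may be interchanged.

*Both pairs are interchanged.* Then the four edges at z and the two edges between the clasps are not shared. This leaves at most four shared edges, which is too few.

*One pair is interchanged.* By symmetry suppose it is p, q. The four edges joining this clasp to other crossings are not shared. So Q consists of eight discs, and these four edges lie in pairs on two of them. Following the edge q⁺z⁺ of W′ shows that the pairs are

$$\{p^+z^+,\ q^+p'^-\}\qquad\text{and}\qquad\{z^-q^-,\ p^-q'^+\}.$$

Neither pair lies on a common face of W.

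Since W′ joins the crossings differently from W, some saddle joins two distinct edges. Until the first such saddle, the frame without its circles is isomorphic to W as a plane graph. That saddle therefore joins two edges that lie on a common face and in the same component of Q. This is a contradiction.

*Neither pair is interchanged.* All ten edges are shared. Since Q is planar, it consists of eight discs and one annulus. Since S is connected, the annulus joins an edge e of the round circle to an edge e′ of the figure-eight.

Let P be S² minus small discs about the crossings. Then Q projects to an embedded surface in P × [0,1]. Each of the eight discs gives a homotopy between its first and last edge. Homotopic systems of disjoint arcs are isotopic, and P × [0,1] is irreducible. So we may isotope these eight discs to be products.

The graph W − e − e′ is connected, so the annulus now lies in a ball. An annulus properly embedded in a ball is obtained by tubing two discs together. Hence S is obtained from the constant movie of W by one 1-handle, whose core runs from e to e′ over a single face of W.

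The constant movie gives two unknotted spheres. The sphere swept out by the round circle bounds the ball swept out by its flat disc. If the face lies outside the round circle, the open core misses this ball. If it lies inside, then e′ is entirely above or entirely below the flat disc, and the core can be homotoped to that side.

In either case this sphere cancels the handle, and S is isotopic to the other sphere. So S is unknotted.

Finally, the spun trefoil is nontrivial and has a six-crossing diagram [A+]. ∎
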